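\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The Erd\H{o}s--Ulam problem in every dimension]{The Erd\H{o}s--Ulam problem in every dimension: a solution from the $abc$ conjecture}
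\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulam asked whether the plane has a dense subset in which all distances are rational. Tao and Shaffaf deduced a negative answer from the Bombieri--Lang conjecture, and Pasten deduced it from the $abc$ conjecture. The latter argument depends on factoring a binary quadratic form, which confines it to the plane.

We show that the $abc$ conjecture for number fields of bounded degree settles the problem in every dimension: apart from finitely many points, a rational distance set in $\R^n$ lies on an algebraic curve whose degree is bounded in terms of $n$. The main step is a finiteness theorem for functions on a curve which take perfect power values at many given points. The number of points required does not depend on the genus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 2$, and give $\R^n$ its Euclidean metric. A subset $S\subseteq\R^n$ is a \emph{rational distance set} if $|x-y|\in\Q$ for all $x,y\in S$. A line has a dense subset of this kind, and so does the unit circle. Anning and Erd\H{o}s \cite{AE} proved in 1945 that an infinite planar set with \emph{integral} distances is collinear. Ulam then asked whether a rational distance set can be dense in the plane; see \cite[D20]{Guy}. This is the \emph{Erd\H{o}s--Ulam problem}. The same question can be asked in $\R^n$, and more generally one would like to know which algebraic varieties can be the Zariski closure of a rational distance set.

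In 2010, Solymosi and de Zeeuw \cite{SdZ} used Faltings' theorem to show that lines and circles are the only irreducible plane curves which contain an infinite rational distance set. Tao \cite{Tao} and Shaffaf \cite{Shaffaf} showed that a dense rational distance set in the plane would give a surface of general type with Zariski dense rational points, against the Bombieri--Lang conjecture. Assuming Lang's conjecture, Ascher, Braune and Turchet \cite{ABT} bounded the size of planar rational distance sets in general position. Pasten \cite{Pasten17} proved that the $abc$ conjecture over number fields also gives a negative answer to Ulam's question.

The arguments of Tao and Shaffaf use a hypothesis on varieties of the same dimension as the ambient space, whereas $abc$ is a statement about curves. Curves suffice in the plane because the squared distance factors as $(z-z')(\bar z-\bar z')$, which separates the variables. A definite quadratic form in three or more variables is absolutely irreducible. For $n\geq3$, we know of no earlier argument which excludes dense rational distance sets without a conjecture on varieties of higher dimension.

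We will prove that the $abc$ conjecture for number fields of bounded degree (Conjecture \ref{abc}) is enough for every $n$. Under this hypothesis, an infinite rational distance set in $\R^n$ lies on a hypersurface of degree at most $12\cdot n!$, and all but finitely many of its points lie on a curve whose degree is bounded in terms of $n$ (Theorem \ref{main}). In particular, it is not Zariski dense in any variety of dimension at least $2$. Bhargava and Burungale \cite{BB} report, and use, a proof by OpenAI of the $abc$ conjecture over number fields. We have not examined that proof or its precise statement, so we keep Conjecture \ref{abc} as an explicit hypothesis.

The idea is to draw a curve $\Gamma$ through $q$ fixed points of $S$. If these points are spread over a variety of dimension $s$, then $\Gamma$ can be given degree $O(q^{1-1/s})$. For any further point $x\in S$, the squared distance to $x$ is a function on $\Gamma$ with few zeros and $q$ square values, and we apply $abc$ to those zeros. The genus of $\Gamma$ is large, but it cancels from the final inequality. In \S2 we prove the resulting statement about curves. For $\Gamma=\PP^1$, the idea of applying Vojta's inequality to the zeros of a polynomial with many power values is due to Pasten \cite{Pasten13}. In \S3 we pass to varieties of any dimension, and in \S4 we treat rational distance sets. The appendix recalls how $abc$ implies the height inequality that we use.

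\paragraph*{Notation and conventions.} Throughout, $k$ is a number field and $k^{\times m}$ is its group of nonzero $m$-th powers. Heights are absolute and logarithmic. For a number field $L$ with discriminant $d_L$, put $\delta(L)=\log|d_L|/[L:\Q]$. For an algebraic point $P$ of a $k$-variety, put $\delta(P)=\delta(k(P))$.

Let $D$ be an effective divisor on a smooth projective $k$-variety. Fix a model over the ring $\OO_{k,\Sigma}$ of $\Sigma$-integers, for some finite set of places $\Sigma$. For an algebraic point $P$ outside $D$, with $L=k(P)$, define
$$N_D(P)=\frac1{[L:\Q]}\sum_{\PPP}(P\cdot D)_\PPP\log\Nm\PPP,\qquad
N^{(1)}_D(P)=\frac1{[L:\Q]}\sum_{(P\cdot D)_\PPP>0}\log\Nm\PPP .$$
Here $\PPP$ runs over the primes of $L$ not above $\Sigma$, and $(P\cdot D)_\PPP$ is the local intersection number. We have $N^{(1)}_D\leq N_D\leq h_D+O(1)$.

The smooth locus of a variety $V$ is written $V^\circ$. The degree of a subvariety of $\A^n$ is the degree of its closure in $\PP^n$.

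\section{Power values on a curve}

Let $\Gamma$ be a smooth, projective, geometrically integral curve over $k$, with canonical divisor $K$. Let $y_1,\dots,y_q\in\Gamma(k)$ be distinct points, and put $\Delta=y_1+\dots+y_q$. Let $h\geq0$ be a height function for the divisor $y_1$. Choose $\Sigma$ such that $\Gamma$ has a smooth projective model $\mathcal C$ over $\OO_{k,\Sigma}$ in which the sections $y_i$ are pairwise disjoint. Fix an integer $r\geq1$. The implied constants in this section may depend on all these data.

By Theorem \ref{vojta}, Conjecture \ref{abc} implies that for every $\varepsilon>0$,
\begin{equation}\label{height}
h_K(P)+h_\Delta(P)\leq N^{(1)}_\Delta(P)+\delta(P)+\varepsilon h(P)+O_\varepsilon(1)
\end{equation}
for all $P\in\Gamma(\bar k)$ outside $\Delta$ with $[k(P):k]\leq r$. We will add up these inequalities over the points of a divisor.

So let $Z$ be a reduced effective divisor on $\Gamma$, defined over $k$, of degree at most $r$ and disjoint from $\Delta$. Sums over $P\in Z$ will run over its geometric points. The closure $\mathcal Z$ of $Z$ in $\mathcal C$ is finite and flat over $\OO_{k,\Sigma}$, so it has a discriminant ideal $\mathfrak d_{\mathcal Z}$. For $\p\notin\Sigma$, let $J_\p$ be the set of indices $i$ with $(y_i\cdot\mathcal Z)_\p>0$. Put
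$$\disc(Z)=\frac{\log\Nm\mathfrak d_{\mathcal Z}}{[k:\Q]},\qquad
\cond(Z)=\frac1{[k:\Q]}\sum_{\p\notin\Sigma}\#J_\p\,\log\Nm\p .$$

The next two lemmas are unconditional. The first is a form of a known bound for arithmetic discriminants, for which see \cite{Vojta91,ST}.

\begin{lemm}\label{disc}
With the above notation,
$$\disc(Z)\leq\sum_{P\in Z}\bigl(h_K(P)+2r\,h(P)\bigr)+O(1).$$
\end{lemm}

\begin{proof}
Let $\Lambda\subseteq\Gamma\times\Gamma$ be the diagonal. Over a splitting field of $Z$, the divisor $\mathcal Z$ becomes the sum of the sections $P\in Z$. In a formal coordinate $z$ at a point of a closed fibre, it is defined by $\prod(z-z(P))$, the product being over the sections through that point. The discriminant of this polynomial is $\pm\prod_{P\neq P'}(z(P)-z(P'))$. Hence
$$\disc(Z)=\sum_{P\neq P'}N_\Lambda(P,P')\leq\sum_{P\neq P'}h_\Lambda(P,P')+O(1),$$
where the sums run over ordered pairs of points of $Z$.

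By Mumford's formula (\cite{Mumford}; see also \cite[\S9.4]{BG}), we have
$$h_\Lambda(P,P')=h(P)+h(P')-\langle P-y_1,P'-y_1\rangle+O(1)$$
for all $P,P'\in\Gamma(\bar k)$. Here $\langle\,,\rangle$ is the N\'eron--Tate pairing on the Jacobian, which is positive semidefinite. Moreover $h_\Lambda(P,P)=-h_K(P)+O(1)$ by adjunction. Adding and subtracting the diagonal terms gives
$$\sum_{P\neq P'}h_\Lambda(P,P')=2\deg(Z)\sum_{P\in Z}h(P)-\Bigl\|\sum_{P\in Z}(P-y_1)\Bigr\|^2+\sum_{P\in Z}h_K(P)+O(1),$$
and the lemma follows.
\end{proof}

Several points of $Z$ may reduce to the same $y_i$ modulo a prime. The second lemma shows that $\disc(Z)$ pays for these coincidences as well as for the field discriminants.

\begin{lemm}\label{local}
With the above notation,
$$\sum_{P\in Z}\bigl(N^{(1)}_\Delta(P)+\delta(P)\bigr)\leq\cond(Z)+\disc(Z)+O(1).$$
\end{lemm}

\begin{proof}
Fix $\p\notin\Sigma$, with residue field $\kappa$. Let $\Spec R$ be the localization of $\mathcal Z$ at $\p$, and let $\widetilde R$ be the normalization of $R$. Then
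$$v_\p(\mathfrak d_R)=v_\p(\mathfrak d_{\widetilde R})+2\length(\widetilde R/R),$$
where the length is taken over the local ring of $\OO_k$ at $\p$.

Let $\mathcal P$ be the set of maximal ideals of $\widetilde R$ which lie over the reduction of some $y_i$. For $\PPP\in\mathcal P$, let $f_\PPP$ be its residue degree over $\p$. The map $\widetilde R\to\prod_{\PPP\in\mathcal P}\widetilde R/\PPP$ is surjective. The image of $R$ has dimension $\#J_\p$ over $\kappa$, because the reductions of the $y_i$ are $\kappa$-rational. Thus $\length(\widetilde R/R)\geq\sum_{\PPP\in\mathcal P}f_\PPP-\#J_\p$, and so
$$\sum_{\PPP\in\mathcal P}f_\PPP+v_\p(\mathfrak d_{\widetilde R})\leq\#J_\p+v_\p(\mathfrak d_R).$$

Multiply by $\log\Nm\p/[k:\Q]$ and sum over $\p\notin\Sigma$. The right side gives $\cond(Z)+\disc(Z)$, and the first term on the left gives $\sum_{P\in Z}N^{(1)}_\Delta(P)$. The second term on the left gives $\sum_{P\in Z}\delta(P)+O(1)$. Indeed, the fields $k(P)$ have degree at most $r$ over $k$, so $d_k$ and the primes in $\Sigma$ contribute a bounded amount to their discriminants.
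\end{proof}

We now combine these estimates with the observation that a perfect power cannot have valuation prime to its exponent. As in the deduction of Campana's orbifold Mordell conjecture from $abc$ (see \cite{Campana} and \cite[\S5]{Smeets}), excluding intersections of multiplicity one halves the conductor.

\begin{prop}\label{curve}
Assume Conjecture \ref{abc}. Let $m\geq2$, and suppose that $q>4r$. There is a finite set $T\subseteq\Gamma(\bar k)$ with the following property. Let $g\in k(\Gamma)^\times$ have at most $r$ zeros and poles in $\Gamma(\bar k)$, counted without multiplicity, and suppose that $g(y_i)\in k^{\times m}$ for $1\leq i\leq q$. Then $m$ divides $\ord_P(g)$ for every $P\notin T$.
\end{prop}

\begin{proof}
Let $Z$ be the reduced divisor formed by the points at which the order of $g$ is not divisible by $m$. It is defined over $k$, has degree at most $r$, and is disjoint from $\Delta$.

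We claim that $(y_i\cdot\mathcal Z)_\p\neq1$ for all $i$ and all $\p\notin\Sigma$. Let $c$ be the order of $g$ along the fibre of $\mathcal C$ over $\p$, which is integral. Intersecting the divisor of $g$ on $\mathcal C$ with the section $y_i$, we find
\begin{equation}\label{congruence}
0\equiv v_\p(g(y_i))\equiv c+\sum_z\ord_z(g)\,(y_i\cdot\bar z)_\p\pmod m,
\end{equation}
where $z$ runs over the closed points of $Z$ and $\bar z$ is the closure of $z$ in $\mathcal C$. The sections $y_i$ are disjoint, so $\#J_\p\leq r<q$. Taking $i\notin J_\p$ in \eqref{congruence} shows that $m$ divides $c$. If we had $(y_i\cdot\mathcal Z)_\p=1$ for some $i$, then exactly one $z$ would contribute to \eqref{congruence}, with intersection number $1$. This would make $\ord_z(g)$ divisible by $m$, contrary to the definition of $Z$.

It follows from the claim that $\#J_\p\leq\frac12\sum_i(y_i\cdot\mathcal Z)_\p$ for all $\p\notin\Sigma$. Therefore
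$$\cond(Z)\leq\frac12\sum_{P\in Z}N_\Delta(P)\leq\frac12\sum_{P\in Z}h_\Delta(P)+O(1).$$
Sum \eqref{height} over $P\in Z$, and apply Lemma \ref{local} and then Lemma \ref{disc}. The terms $h_K(P)$ cancel, and we are left with
$$\frac12\sum_{P\in Z}h_\Delta(P)\leq(2r+\varepsilon)\sum_{P\in Z}h(P)+O_\varepsilon(1).$$
Since $\Delta$ has degree $q$, we have $h_\Delta\geq(q-\varepsilon)h-O_\varepsilon(1)$ on $\Gamma(\bar k)$. Hence
$$(q-4r-3\varepsilon)\sum_{P\in Z}h(P)\leq O_\varepsilon(1).$$
With $\varepsilon=1/4$, this bounds the height of the points of $Z$ independently of $g$. Their degree over $k$ is at most $r$, so Northcott's theorem gives the set $T$.
\end{proof}

The condition $q>4r$ does not involve the genus of $\Gamma$. This is what allows us to use curves through arbitrary configurations of points in the next section.

\section{Power values in higher dimension}

In this section, $V\subseteq\A^n_k$ is a geometrically integral closed subvariety of dimension $s\geq1$ and degree $d$. Polynomials of degree at most $t$ can take prescribed values at about $t^s$ suitable points of $V$, while $s-1$ such polynomials cut out a curve whose degree is only of order $t^{s-1}$. For large $t$, this gives the inequality $q>4r$ needed in Proposition \ref{curve}. We first construct the curve.

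\begin{lemm}\label{bertini}
Let $B=\{y_1,\dots,y_q\}\subseteq V^\circ(k)$, and suppose that every function $B\to k$ is induced by a polynomial of degree at most $t$. Let $U$ be a nonempty, smooth, locally closed subscheme of $(V^\circ\setminus B)_{\bar k}$ of pure dimension $s-1$. There is a smooth, geometrically integral, closed curve $C\subseteq V^\circ$, defined over $k$ and of degree at most $d(t+2)^{s-1}$, which contains $B$ and meets $U$ transversally in at least one point.
\end{lemm}

\begin{proof}
If $s=1$, take $C=V^\circ$. Suppose that $s\geq2$. Choose polynomials $\ell_i$ of degree at most $t$ with $\ell_i(y_i)=1$ and $\ell_i(y_j)=0$ for $j\neq i$. The ideal of $B$ in $k[x_1,\dots,x_n]$ is generated by
$$1-\sum_i\ell_i\qquad\text{and}\qquad(x_a-x_a(y_i))\,\ell_i\quad(1\leq a\leq n,\ 1\leq i\leq q),$$
since any polynomial $F$ is congruent to $\sum_iF(y_i)\ell_i$ modulo these elements. They have degree at most $t+1$.

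Let $W$ be the space of polynomials of degree at most $t+2$ which vanish on $B$. For each of the above generators $F$, it contains $F,x_1F,\dots,x_nF$. So $W$ defines an immersion of $\A^n\setminus B$ into a projective space, and $W$ spans the cotangent space at each point of $B$.

Let $C\subseteq V^\circ$ be cut out by $s-1$ general elements of $W$. By Bertini's theorems \cite[\S6]{Jouanolou}, the scheme $C\setminus B$ is a smooth, geometrically irreducible curve, and its intersection with $U$ is transversal and nonempty. At each point of $B$, the $s-1$ equations have independent differentials on $V^\circ$. Thus $C$ is smooth of pure dimension $1$, and $C\setminus B$ is dense in it. All these conditions hold on a dense open subset of $W^{s-1}_{\bar k}$, which contains a $k$-point because $k$ is infinite. The bound on the degree follows from B\'ezout's inequality.
\end{proof}

\begin{theo}\label{variety}
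Assume Conjecture \ref{abc}. Let $e\geq1$ and $m\geq2$, and put $t=4(e+1)\,d\cdot s!$. Let $B\subseteq V^\circ(k)$ be a set such that every polynomial of degree at most $t$ which vanishes on $B$ vanishes on $V$. Let $\mathcal G$ be the set of $g\in k[x_1,\dots,x_n]$ of degree at most $e$ with $g(B)\subseteq k^{\times m}$.

Then there are only finitely many prime divisors $D$ on $V^\circ$ such that $m\nmid\ord_D(g)$ for some $g\in\mathcal G$.
\end{theo}

\begin{proof}
Let $q$ be the dimension of the space of functions on $V$ given by polynomials of degree at most $t$. Shrinking $B$ only enlarges $\mathcal G$. We may therefore assume that $B$ has $q$ elements, and that restriction identifies this space with the space of all functions $B\to k$. Some $s$ of the coordinates are algebraically independent on $V$, so
\begin{equation}\label{count}
q\geq\binom{t+s}{s}\geq\frac{(t+1)(t+2)^{s-1}}{s!}>4r,\qquad\text{where }r=(e+1)\,d\,(t+2)^{s-1}.
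\end{equation}

Suppose that there are pairwise distinct prime divisors $D_1,D_2,\dots$ and polynomials $g_j\in\mathcal G$ with $m\nmid\ord_{D_j}(g_j)$. View the $g_j$ as $k$-points of the affine space of polynomials of degree at most $e$. Among the closed subsets of this space which contain $g_j$ for infinitely many $j$, choose a minimal one. Call it $X$, give it its reduced structure, and discard the indices $j$ with $g_j\notin X$. Then $X$ is integral, and each of its nonempty open subsets contains $g_j$ for all but finitely many $j$. So we are free to shrink $X$.

We may assume that $X$ is smooth. Let $\sum_l\mu_lE_l$ be the divisor of the function $(g,y)\mapsto g(y)$ on $X\times V^\circ$, the $E_l$ being distinct prime divisors. As we are in characteristic zero, after shrinking $X$ we may also assume that each $E_l$ dominates $X$, and that the fibres of $\sum_lE_l$ over $X$ are reduced divisors on $V^\circ$. Then $D_j$ lies in the fibre over $g_j$ of exactly one $E_l$, and $\ord_{D_j}(g_j)=\mu_l$. Some index $l$ occurs for infinitely many $j$; write $E=E_l$ and $\mu=\mu_l$. We have $m\nmid\mu$. Moreover, $E$ dominates $V$, since its image contains infinitely many prime divisors.

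By generic smoothness, there is a dense open subset $\Omega\subseteq E$ which is smooth over both $X$ and $V^\circ$, and which meets neither $X\times B$ nor the other $E_l$. Let $U$ be a nonempty fibre of $\Omega\to X$ over a $\bar k$-point, and let $C$ be the curve given by Lemma \ref{bertini}. The scheme $\Omega\cap(X\times C)$ is smooth over $C$ and has the same dimension as $X$. Let $\Omega'$ be its open subset on which the projection to $X$ is \'etale. It is nonempty, because $C$ meets $U$ transversally. At a geometric point $(g,P)$ of $\Omega'$, a local equation of $E$ restricts to a uniformizer of $\{g\}\times C$. Hence
\begin{equation}\label{order}
\ord_P(g|_C)=\mu\qquad\text{for all }(g,P)\in\Omega'(\bar k).
\end{equation}

Let $\Gamma$ be the smooth projective model of $C$. A polynomial $g\in\mathcal G$ restricts to a nonzero function on $\Gamma$ with at most $e\deg C$ zeros. Its poles lie among the at most $\deg C$ points above the hyperplane at infinity. So it has at most $r$ zeros and poles. By \eqref{count}, Proposition \ref{curve} applies to $\Gamma$ and the points of $B$. Let $T$ be the resulting finite set, enlarged so as to be Galois stable.

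Since $\Omega'\to C$ is smooth, the open subset $\Omega'\setminus(X\times T)$ is nonempty. Its image in $X$ is open, so it contains some $g_j$. By \eqref{order}, there is a point $P\notin T$ with $\ord_P(g_j|_C)=\mu$. As $m\nmid\mu$, this contradicts the choice of $T$.
\end{proof}

\begin{rema}
For $V=\A^n$, this is a statement of B\"uchi type in several variables. Suppose that $B\subseteq k^n$ lies on no hypersurface of degree at most $4(e+1)\cdot n!$. Then every polynomial of degree at most $e$ with values in $k^{\times m}$ on $B$ has the form $g_0g_1^m$, with $g_0$ in a fixed finite set. Indeed, the theorem leaves finitely many possibilities for the $m$-th power free part up to a constant, and the value at one point of $B$ determines that constant modulo $k^{\times m}$.
\end{rema}

\section{Rational distance sets and the $abc$ conjecture}

We begin with the usual reduction to rational coordinates. Let $S\subseteq\R^n$ be a nonempty rational distance set, translated so that $0\in S$. The inner product $\frac12(|x|^2+|y|^2-|x-y|^2)$ of any two points of $S$ is rational. Choose a basis of the linear span of $S$ which consists of points of $S$. Its Gram matrix is rational and invertible, so every point of $S$ has rational coordinates in this basis.

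After passing to the span and making a linear change of coordinates, we thus have a subset $S\subseteq\Q^n$ and a positive definite quadratic form $Q$ over $\Q$ such that
\begin{equation}\label{squares}
Q(x-y)\in\Q^{\times2}\qquad\text{for all distinct }x,y\in S.
\end{equation}

\begin{prop}\label{step}
Assume Conjecture \ref{abc}. Let $S$ and $Q$ be as in \eqref{squares}, and let $V\subseteq\A^n_\Q$ be an integral closed subvariety of dimension $s\geq2$ and degree $d$. If $S\cap V^\circ$ is infinite, then there is a polynomial over $\Q$ of degree at most $12\,d\cdot s!$ which vanishes on $S\cap V^\circ$ but not on $V$.
\end{prop}

\begin{proof}
Since $V$ has a smooth rational point, it is geometrically integral. Suppose that no such polynomial exists. By linear algebra, some finite subset $B\subseteq S\cap V^\circ$ then satisfies the hypothesis of Theorem \ref{variety} with $e=m=2$.

For $x\in(S\cap V^\circ)\setminus B$, consider the quadratic polynomial $g_x(y)=Q(y-x)$. It belongs to $\mathcal G$ by \eqref{squares}. In the regular local ring $\OO_{V,x}$, which has residue field $\Q$, the initial form of $g_x$ is the restriction of $Q$ to the tangent space $T_xV$. This is a positive definite form in $s\geq2$ variables, so it is irreducible over $\Q$. Initial forms are multiplicative, so $g_x$ is irreducible in the factorial ring $\OO_{V,x}$. It therefore defines a prime divisor $D_x$ on $V^\circ$, passing through $x$, with $\ord_{D_x}(g_x)=1$.

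As $Q$ is definite, $x$ is the only rational point of $D_x$. The infinitely many divisors $D_x$ are thus pairwise distinct, which contradicts Theorem \ref{variety}.
\end{proof}

Our main result follows by induction on the dimension.

\begin{theo}\label{main}
Assume the $abc$ conjecture for number fields of bounded degree. For every $n\geq2$ there is an integer $c(n)$ such that the following statements hold for every infinite rational distance set $S\subseteq\R^n$.
\begin{enumerate}
\item The set $S$ lies on an algebraic hypersurface of degree at most $12\cdot n!$.
\item All but finitely many points of $S$ lie on a finite union of irreducible real algebraic curves, each of geometric genus at most $1$, whose degrees add up to at most $c(n)$.
\end{enumerate}
In particular, the Zariski closure of a rational distance set in $\R^n$ has dimension at most $1$, and no such set is dense in a nonempty open subset of $\R^n$.
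\end{theo}

\begin{proof}
If $S$ lies in a hyperplane, then (1) is clear. Otherwise we may assume \eqref{squares}, and (1) is Proposition \ref{step} with $V=\A^n$.

For (2), we may again assume \eqref{squares}, with $n$ replaced by the dimension of the affine span. Define numbers $c(s,d)$, increasing in $d$, by
$$c(1,d)=d,\qquad c(s,d)=d'\,c(s-1,d')\quad\text{with }d'=d^2(1+12\cdot s!)\quad(s\geq2).$$
We claim that if $V\subseteq\A^n_\Q$ is integral, of dimension $s\geq1$ and degree at most $d$, then all but finitely many points of $S\cap V$ lie on a union of curves over $\Q$ of total degree at most $c(s,d)$. This is trivial for $s=1$, so let $s\geq2$.

There is a polynomial $F_1$ of degree less than $d$ which vanishes on $V\setminus V^\circ$ but not on $V$. If $V=\A^n$, take $F_1=1$. If not, a general linear projection $\rho:V\to\A^{s+1}$ is finite and birational onto a hypersurface $\{\Phi=0\}$ of degree at most $d$. It is an isomorphism over the smooth locus of that hypersurface, so we can take for $F_1$ a nonzero partial derivative of $\Phi$, composed with $\rho$.

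There is also a polynomial $F_2$ of degree at most $12\,d\cdot s!$ which vanishes at all but finitely many points of $S\cap V^\circ$ but not on $V$. Take $F_2=1$ if $S\cap V^\circ$ is finite, and use Proposition \ref{step} otherwise.

By B\'ezout's inequality, $V\cap\{F_1F_2=0\}$ has at most $d'$ irreducible components, each of dimension $s-1$ and degree at most $d'$. The claim follows by applying the induction hypothesis to them.

Now take $V=\A^n$, and put $c(n)=\max_{1\leq s\leq n}c(s,1)$. Discard the curves which contain only finitely many points of $S$. The remaining ones have infinitely many rational points. They are therefore geometrically integral, and they have geometric genus at most $1$ by Faltings' theorem \cite{Faltings}.
\end{proof}

\begin{rema}
Lines and circles show that the bound on the dimension is optimal. The proof applies without change when the distances are only required to lie in a fixed number field $k\subseteq\R$. It gives no uniform bound for the number of exceptional points in (2), since the constant in \eqref{height} depends on the auxiliary curve. In particular, it does not bound the size of finite rational distance sets in general position.
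\end{rema}

\section{Appendix: $abc$ implies Vojta's inequality on curves}

Let $L$ be a number field. For $x\in L\setminus\{0,1\}$, put
$$\rad_L(x)=\frac1{[L:\Q]}\sum_\PPP\log\Nm\PPP,$$
where the sum is over the primes of $L$ modulo which $x$ reduces to $0$, $1$ or $\infty$. Let $h_{\PP^1}$ be the Weil height. The hypothesis used in this paper is the following form of the $abc$ conjecture, which goes back to Vojta \cite{Vojta98}.

\begin{conj}[$abc$ in bounded degree]\label{abc}
For every integer $a\geq1$ and every $\varepsilon>0$ there is a constant $C(a,\varepsilon)$ such that
$$(1-\varepsilon)\,h_{\PP^1}(x)\leq\rad_L(x)+\delta(L)+C(a,\varepsilon)$$
for all number fields $L$ of degree at most $a$ and all $x\in L\setminus\{0,1\}$.
\end{conj}

The next statement is not new. The argument is that of Elkies \cite{Elkies} and van Frankenhuysen \cite{vF}; see also \cite[\S14.4]{BG}. We include it in order to have the truncated inequality for points of bounded degree in the exact form used in \S2.

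\begin{theo}\label{vojta}
Assume Conjecture \ref{abc}. Let $\Gamma$ be a smooth, projective, geometrically integral curve over $k$ with canonical divisor $K$. Let $\Delta$ be a reduced effective divisor on $\Gamma$, and let $h\geq0$ be a height function for a divisor of positive degree. For all $r\geq1$ and $\varepsilon>0$, we have
$$h_K(P)+h_\Delta(P)\leq N^{(1)}_\Delta(P)+\delta(P)+\varepsilon h(P)+O(1)$$
for all $P\in\Gamma(\bar k)$ outside $\Delta$ with $[k(P):k]\leq r$.
\end{theo}

\begin{proof}
By Belyi's theorem, there is a finite $k$-morphism $\beta:\Gamma\to\PP^1$, unramified outside $\{0,1,\infty\}$, such that the reduced divisor $\Delta'=\beta^{-1}\{0,1,\infty\}$ contains $\Delta$. The Riemann--Hurwitz formula gives
$$K+\Delta'\sim\beta^*\bigl(K_{\PP^1}+[0]+[1]+[\infty]\bigr)\sim\beta^*[\infty],$$
so $h_K+h_{\Delta'}=h_{\PP^1}\circ\beta+O(1)$.

We may ignore the finitely many points of $\Delta'$. Enlarging $\Sigma$ changes $N^{(1)}_\Delta$ by a bounded amount. So we may also assume that $\beta$ extends to the model, and that the preimage there of the sections $0,1,\infty$ is supported on the closure of $\Delta'$. For $P$ outside $\Delta'$ and $L=k(P)$, we then have
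$$\rad_L(\beta(P))\leq N^{(1)}_\Delta(P)+N_{\Delta'-\Delta}(P)+O(1)\leq N^{(1)}_\Delta(P)+h_{\Delta'-\Delta}(P)+O(1).$$
Apply Conjecture \ref{abc} to $\beta(P)\in L$, with $a=r[k:\Q]$ and a parameter $\varepsilon'>0$. This yields
$$h_K(P)+h_\Delta(P)\leq N^{(1)}_\Delta(P)+\delta(P)+\varepsilon'h_{\PP^1}(\beta(P))+O(1).$$
Since $h_{\PP^1}\circ\beta=O(h+1)$, it remains to take $\varepsilon'$ small enough.
\end{proof}

\end{document}
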